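\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\bZ}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Brown-Erd\H{o}s-S\'os conjecture in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nenadov, Sudakov and Tyomkyn showed that any positive proportion of the triples $(a,b,ab)$ of a large finite group includes $k$ triples on at most $\min\{k+3,8\sqrt{k}\}$ elements. Their proof, like an independent one by Long, splits according to the structure of an abelian subgroup. It uses the multidimensional Szemer\'edi theorem in one case and the density Hales-Jewett theorem in the other. We give a short proof with no such split. It consists of one application of the hypergraph removal lemma and an elementary way of listing the elements of an abelian group. It also improves $8\sqrt{k}$ to $4\lceil\sqrt{k}\rceil-1$.
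\end{abstract}

\maketitle

\section{Introduction}

How many edges force a hypergraph to have a small part which is unusually dense? For triple systems, the best known question of this kind goes back to 1973.

\begin{conj}[Brown-Erd\H{o}s-S\'os~\cite{BES}]\label{conj:BES}
Fix $k\ge 3$ and $c>0$. If $n$ is large enough, then among any $cn^2$ edges of a $3$-uniform hypergraph on $n$ vertices there are $k$ whose union has at most $k+3$ vertices.
\end{conj}

Ruzsa and Szemer\'edi~\cite{RSz} proved the case $k=3$, and no other case is known. Their argument led to the triangle removal lemma, which was later extended to hypergraphs \cite{Gow,NRS,RS}. Using this extension, Conlon, Gishboliner, Levanzov and Shapira~\cite{CGLS} obtained the conjecture with $k+O(\log k/\log\log k)$ in place of $k+3$.

Solymosi~\cite{Sol15} restated Conjecture~\ref{conj:BES} as a problem about dense subsets of the multiplication table of a quasigroup, and asked what happens for groups. He settled the case $k=4$ of this question, and further cases were treated by Solymosi and Wong~\cite{SW}. The full answer was given by Nenadov, Sudakov and Tyomkyn~\cite{NST}, who proved the theorem below with the bound $\min\{k+3,8\sqrt{k}\}$. Independently, Long~\cite{Long} obtained the bounds $k+3$ and $(7+o(1))\sqrt{k}$. Wong~\cite{Wong} gave an elementary proof of a bound $O(\sqrt{k})$ whose implied constant depends on $c$.

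The purpose of this note is to give a simpler proof. We say that a set $T$ \emph{spans} a triple if all three entries of the triple lie in $T$.

\begin{theorem}\label{thm:main}
Fix an integer $k\ge 3$ and $c>0$, and let $\Gamma$ be a finite group whose order is sufficiently large in terms of $k$ and $c$. If $S\subseteq\{(a,b,ab)\colon a,b\in\Gamma\}$ and $|S|\ge c|\Gamma|^2$, then at least $k$ members of $S$ are spanned by some $T\subseteq \Gamma$ with
$$
|T|\le\min\big\{k+3,\ 4\lceil\sqrt{k}\rceil-1\big\}\le\min\big\{k+3,\ 8\sqrt{k}\big\}.
$$
\end{theorem}

The proofs in \cite{Long,NST} pass to a large abelian subgroup and then use the classification of finite abelian groups to reach either $\bZ_q$ with $q$ large or $\bZ_q^m$ with $m$ large. The first case is handled by the multidimensional Szemer\'edi theorem~\cite{FK78}, and the second by the multidimensional form of the density Hales-Jewett theorem~\cite{FK91}. Each case then needs its own construction for each of the two bounds.

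We also pass to an abelian subgroup, but we never need to know its structure. The removal lemma finds a grid in $S$ built from many distinct commuting elements. Whatever their orders and the relations between them, the group they generate can be listed as $x_0,x_1,\ldots$ so that $x_ix_j$ occurs no later than position $i+j$. The two configurations which work in the integers then work in $\Gamma$ as they stand. The classification, the case distinction and the constructions in $\bZ_q^m$ all disappear. The two density theorems are replaced by the removal lemma, which is the usual combinatorial source of the first of them. Some input of this depth is unavoidable, as we explain in Section~\ref{sec:remarks}.

The ingredients have precedents. Averaging over cosets of an abelian subgroup is taken from Solymosi~\cite{Sol13,Sol15}, whose proof for $k=4$ also rests on a removal lemma. The hypergraph in Lemma~\ref{lem:grid} is a variant of the standard one used to deduce density theorems from the removal lemma; see Solymosi~\cite{Sol04} and R\"odl, Schacht, Tengan and Tokushige~\cite{RSTT}, who also treat vector spaces over finite fields. The list in Lemma~\ref{lem:list} is a version of the lexicographic order with which Eliahou, Kervaire and Plagne~\cite{EKP} construct small sumsets. The two integer configurations are those of \cite{Long,NST}. What is new here is the observation that these ideas together treat all groups and both bounds at once.

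\section{Proof of Theorem \ref{thm:main}}

We use two known results. The first is the hypergraph removal lemma of Gowers~\cite{Gow} and of Nagle, R\"odl, Schacht and Skokan~\cite{NRS,RS}. Consider a hypergraph with vertex classes $V_1,\ldots,V_m$ in which every edge consists of $m-1$ vertices from different classes. A \emph{clique} is a tuple in $V_1\times\dots\times V_m$ such that deleting any one of its coordinates leaves an edge.

\begin{theorem}\label{thm:removal}
For every $m\ge 3$ and $c>0$ there is $\delta>0$ with the following property. If such a hypergraph has classes of size $N$ and contains at least $cN^{m-1}$ pairwise edge-disjoint cliques, then it contains at least $\delta N^m$ cliques.
\end{theorem}

The second is the elementary fact, due to Erd\H{o}s and Straus~\cite{ES}, that for every $M$ each sufficiently large finite group has an abelian subgroup of order at least $M$.

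For a tuple $u=(u_1,\ldots,u_d)$ of commuting elements and $\lambda\in\bZ^d$, write $u^\lambda=u_1^{\lambda_1}\cdots u_d^{\lambda_d}$, and let
$$
Q(u)=\big\{u^\lambda\colon \lambda\in\{0,\ldots,d-1\}^d\big\}.
$$
Different $\lambda$ are allowed to give the same element.

\begin{lemma}\label{lem:grid}
Let $d\ge2$ and $c>0$. Let $\Gamma$ be a finite group with an abelian subgroup $G$ which is sufficiently large in terms of $d$ and $c$, and let $S$ be a set of at least $c|\Gamma|^2$ triples of the form $(a,b,ab)$. Then there are $a,b\in\Gamma$ and a tuple $u\in G^d$ with distinct entries such that
$$
(ax,\ yb,\ axyb)\in S\qquad\text{for all }x,y\in Q(u).
$$
\end{lemma}

\begin{proof}
Put $V=G^d$, $N=|V|$ and $m=d^{2d}$. Let $\varphi_1,\ldots,\varphi_m\colon V\to G^2$ be the maps $u\mapsto(u^\lambda,u^\mu)$, one for each pair $\lambda,\mu\in\{0,\ldots,d-1\}^d$. They are homomorphisms because $G$ is abelian. For $v=(v_1,\ldots,v_m)\in V^m$ define
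$$
u(v)=(v_1\cdots v_m)^{-1}\in V\qquad\text{and}\qquad w(v)=\varphi_1(v_1)\cdots\varphi_m(v_m)\in G^2 .
$$
For each $i$, the element
\begin{equation}\label{eq:edge}
w(v)\,\varphi_i(u(v))=\prod_{j\ne i}\varphi_j(v_j)\,\varphi_i(v_j)^{-1}
\end{equation}
does not depend on $v_i$. Let $Z$ be the set of $v\in V^m$ for which $u(v)$ is the identity. Any $m-1$ coordinates of a member of $Z$ can be chosen freely and determine the remaining one, so $|Z|=N^{m-1}$.

For $\ell,r\in\Gamma$ let $C=\{(x,y)\in G^2\colon(\ell x,\,yr,\,\ell xyr)\in S\}$. If $\ell$ and $r$ are chosen independently and uniformly at random, then any given pair lies in $C$ with probability at least $c$. We can therefore fix $\ell$ and $r$ so that $w(v)\in C$ for at least $cN^{m-1}$ tuples $v\in Z$.

Take $m$ disjoint copies of $V$ as vertex classes, and make $(v_j)_{j\ne i}$ an edge whenever the element \eqref{eq:edge} lies in $C$. Each $v\in Z$ with $w(v)\in C$ is a clique. These cliques are edge-disjoint, since two members of $Z$ cannot share $m-1$ coordinates. By Theorem~\ref{thm:removal}, a uniformly random $v\in V^m$ is a clique with probability at least $\delta=\delta(m,c)$. On the other hand, $u(v)$ is uniform in $G^d$, so it has two equal entries with probability less than $d^2/|G|$. Hence, if $|G|\ge d^2/\delta$, there is a clique $v$ for which $u=u(v)$ has distinct entries.

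Write $w(v)=(w_1,w_2)$. That $v$ is a clique means precisely that $(xw_1,yw_2)\in C$ for all $x,y\in Q(u)$. As $G$ is abelian, we may take $a=\ell w_1$ and $b=w_2r$.
\end{proof}

The next lemma finds a substitute for an arithmetic progression inside $Q(u)$.

\begin{lemma}\label{lem:list}
Let $H$ be a finite abelian group generated by $u_1,\ldots,u_d$. Its elements can be listed without repetition as $x_0,\ldots,x_{|H|-1}$ so that, for all $i$ and $j$,
\begin{enumerate}
\item[(i)] $x_ix_j=x_l$ for some $l\le i+j$;
\item[(ii)] $x_i=u^\lambda$ for some $\lambda\in\{0,\ldots,i\}^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $x_0,\ldots,x_{h-1}$ be such a list for $H'=\langle u_1,\ldots,u_{d-1}\rangle$, and let $q=|H|/h$. The cosets of $H'$ in $H$ are $H'u_d^s$ for $0\le s<q$. We list them one after another, setting
$$
x_{sh+i}=x_iu_d^s\qquad(0\le s<q,\ 0\le i<h).
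$$
Property (ii) is preserved because $s$ and $i$ are both at most $sh+i$. For (i), induction gives $x_{sh+i}\,x_{th+j}=x_lu_d^{s+t}$ with $l\le i+j$ and $l<h$. If $s+t<q$, this element has index $(s+t)h+l\le (sh+i)+(th+j)$. Otherwise $(sh+i)+(th+j)\ge|H|$, which exceeds every index in the list.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d=2k$. Since $\Gamma$ is large, it has an abelian subgroup to which Lemma~\ref{lem:grid} applies. Take $a$, $b$ and $u$ from that lemma, and list the group $\langle u_1,\ldots,u_d\rangle$ as in Lemma~\ref{lem:list}. The $u_i$ are distinct, so the list has at least $d$ terms, and by (ii) its first $d$ terms lie in $Q(u)$. Thus
$$
(ax_i,\ x_jb,\ ax_ix_jb),\qquad 0\le i,j<d,
$$
are distinct members of $S$. Let $r,s,t\le d$ be positive integers. By (i), the set
$$
T=\{ax_i\colon i<r\}\cup\{x_jb\colon j<s\}\cup\{ax_lb\colon l<t\},
$$
which has at most $r+s+t$ elements, spans all of these triples for which
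\begin{equation}\label{eq:region}
0\le i<r,\qquad 0\le j<s,\qquad i+j<t.
\end{equation}

For $(r,s,t)=(\lceil k/2\rceil,\,2,\,\lfloor k/2\rfloor+1)$ we have $r+s+t=k+3$. Here \eqref{eq:region} has $\lceil k/2\rceil$ solutions with $j=0$ and $\lfloor k/2\rfloor$ with $j=1$, so $k$ in all.

For $(r,s,t)=(h,\,h,\,2h-1)$ with $h=\lceil\sqrt{k}\rceil$, there are $h^2\ge k$ solutions, and $r+s+t=4h-1<4\sqrt{k}+3\le8\sqrt{k}$. The better of the two choices proves the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Other choices in \eqref{eq:region} improve the constant further. The choice $(r,s,t)=(4h,4h,6h)$ has $16h^2-\binom{2h}{2}=14h^2+h$ solutions, so taking $h=\lceil\sqrt{k/14}\rceil$ gives $|T|<\sqrt{14k}+14$. Cyclic groups show that the constant cannot be smaller than $\sqrt{12}$ \cite[Appendix]{NST}. Long~\cite{Long} remarks, without details, that a more involved calculation reaches $\sqrt{64/5}$. We have not tried to determine the best value.

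Theorem~\ref{thm:removal} is the only deep result we use, and Theorem~\ref{thm:main} cannot be had for free: already for $k=4$ and cyclic groups it implies Szemer\'edi's theorem for progressions of length four. This implication is well known for Conjecture~\ref{conj:BES} (see \cite{CGLS}), and the following argument shows that it survives the restriction to groups.

Let $X\subseteq\bZ_p$ have fixed positive density, where $p$ is a large prime. There are $|X|^2$ triples $(x,y,z)$ with $z=x+y$ and $x+2y,\,2x+y\in X$, and at most $3p$ of them have a repeated entry. A random partition of $\bZ_p$ into three classes gives a set $S$ of at least $(|X|^2-3p)/27$ such triples with $x$, $y$ and $z$ in the first, second and third class respectively. By Theorem~\ref{thm:main}, some four members of $S$ use at most seven elements. Any two coordinates determine a triple, so on these four triples two of the coordinates take two values each, in all four combinations, and the third takes at most three values. This forces the two pairs of values to have the form $\{f,f+e\}$ and $\{g,g+e\}$ with the same $e\ne0$. According as the two coordinates are $x,y$ or $x,z$ or $y,z$, the expression $x+2y$, or $2z-x=x+2y$, or $2z-y=2x+y$ runs through a four-term progression in $X$ with difference $e$.

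\end{document}
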